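\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\eq}{\doteq}
\newcommand{\steps}{\longmapsto}
\newcommand{\evals}{\Downarrow}
\newcommand{\sq}{\rightsquigarrow}
\newcommand{\tube}{\hookrightarrow}
\newcommand{\ds}[2]{\langle #1/#2\rangle}
\newcommand{\at}[1]{\{#1\}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\K}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\X}{\mathsf X}
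\newcommand{\app}{\mathsf{app}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\intro}{\mathsf{intro}}
\newcommand{\elim}{\mathsf{elim}}
\newcommand{\hcom}{\mathsf{hcom}}
\newcommand{\com}{\mathsf{com}}
\newcommand{\coe}{\mathsf{coe}}
\newcommand{\fhcom}{\mathsf{fhcom}}
\newcommand{\fcom}{\mathsf{fcom}}
\newcommand{\fcoe}{\mathsf{fcoe}}
\newcommand{\tcoe}{\mathsf{tcoe}}
\newcommand{\mcoe}{\mathrm{mcoe}}
\newcommand{\mv}{\mathrm{mv}}
\newcommand{\PI}{\mathrm{Pi}}

\title{Cubical Inductive Types by Structural Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cavallo and Harper showed that computational higher type theory admits a schema of \emph{indexed cubical inductive types}: each instance is a Kan type with exact introduction, elimination and computation rules, and its elements evaluate to canonical values. We give a shorter proof for the whole schema. The hardest part of the original argument is coercion along a line of specifications, which is defined by a non-structural recursion and verified by coinduction. We instead carry the \emph{constructors} backward along the line, so that the target type becomes an algebra for the source specification. Coercion is then a structural recursion, and both it and the eliminator are instances of one recursion theorem.
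\end{abstract}

\section{Introduction}

Computational higher type theory \cite{I,II,III} interprets types as partial equivalence relations (PERs) on untyped programs that may depend on dimension variables. In the fourth paper of that series, Cavallo and Harper \cite{IV} add \emph{indexed cubical inductive types}. These are inductive families whose constructors can take dimension arguments, and reduce to prescribed boundary terms when those arguments satisfy given equations. Pushouts, truncations, localizations and identity types are all instances. An instance consists of a context $\Delta$ of indices and a list $\K$ of constructors. Their main result, collected from \cite[\S\S5--6]{IV}, is the following.

\begin{theorem}\label{thm:main}
The programming language of \cite{III} has a deterministic extension for which there is a cubical type system with function types, the inductive family of every instance of the schema, and a cumulative hierarchy of universes closed under both. In any cubical type system with function types and these families, the following hold.
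\begin{enumerate}
\item If $\Delta\eq\Delta'$, $\K\equiv\K'$ and $I\eq I'\in\Delta$, then $\ind_\Delta(\K;I)$ and $\ind_{\Delta'}(\K';I')$ are equal Kan types.
\item Constructors, formal compositions and formal coercions take equal arguments to equal elements, and are exactly equal to their prescribed boundaries.
\item There is a dependent eliminator into every Kan family. It respects equality and has an exact computation rule for each of these forms, in every dimension.
\item Every element evaluates to one of these forms, with well-typed arguments. If there are no indices and no dimension variables, it evaluates to a constructor without boundary.
\end{enumerate}
\end{theorem}

Much of the work lies in the first item. Given a line $z.\K$ of specifications, one needs a map $\tcoe^{r\sq t}$ from the inductive type at $z=r$ to the one at $z=t$. Coercing the arguments of a constructor does not suffice, because the result has the wrong boundary. The correction used in \cite{IV} is a composition whose sides have the form $\tcoe^{y\sq t}(m(\coe^{r\sq y}(N)))$, where $m$ is a boundary term and $N$ lists the recursive arguments. So $\tcoe$ is called on terms built from its own results. Its verification takes a greatest fixed point of coercible values, four reduction lemmas, and an induction on constructors with a coinduction inside each step. The eliminator then needs a separate argument with three more reduction lemmas.

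Our proof avoids the nested call. The \emph{fixed} target type can be made an algebra for the specification at \emph{every} point of the line. Its operations are defined one constructor at a time, with no recursion on elements, and the boundary correction for each is written using the operations already built. Coercion is the structural recursion into this algebra.

Two further changes shorten the rest. First, we treat constructors and formal Kan operations uniformly, as operators with faces. One lemma about arbitrary algebras then replaces the three inductions on boundary derivations in \cite{IV}. Second, we verify a recursive program by showing that its graph is a subalgebra. This gives its typing rule and all its computation rules together.

The theorem asserts that an implementation exists, and ours differs from that of \cite{IV} in how the auxiliary operator $\tcoe$ reduces on a constructor. We do not reverify the original reduct. All the rules of \cite[Appendix~C]{IV} hold, including the one for $\tcoe$. We also make two small adjustments to the definitions, explained in Remarks~\ref{rem:variants} and~\ref{rem:empty}. No result of \cite{IV} is assumed.

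\paragraph{Outline}
Sections~\ref{sec:chtt} and~\ref{sec:schema} recall the semantic framework and the schema. Section~\ref{sec:algebras} introduces algebras. Section~\ref{sec:inductive} constructs the inductive types and proves canonicity, and Section~\ref{sec:rules} proves the typing rules. Section~\ref{sec:examples} computes some coercions, and Section~\ref{sec:related} discusses earlier work.

\section{Computational Higher Type Theory}\label{sec:chtt}

We use the framework of \cite{III}. Programs have a deterministic step relation $\steps$, and $M\evals V$ means that $M$ reaches the value $V$. Abstractions are values, and $\app(N,M)$ evaluates $N$ and then $\beta$-reduces. A single letter may stand for a list of terms. We write $B[M]$ for substitution when the variable is clear.

\paragraph{Dimensions}
A \emph{dimension} $q,r,s,t$ is $0$, $1$ or a variable $x,y,z$. A \emph{constraint} $\xi$ is an equation between dimensions, and is \emph{true} if its sides are identical. A list of constraints is \emph{valid} if it contains a true constraint, or both $r=0$ and $r=1$ for some $r$.

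Fix a dimension context $\Psi$. A \emph{stage} is a dimension substitution $\psi:\Psi'\to\Psi$. The composites $\psi\psi'$, including $\psi$ itself, are the \emph{later} stages. Statements are made at an arbitrary stage, and on passing to a later stage we silently substitute in all the data. A statement is \emph{stable} if it persists at later stages. It holds \emph{under $\xi$} if it holds at each later stage where $\xi$ is true. It holds \emph{for fresh $y$} if it holds after weakening by $y$.

\paragraph{$\Psi$-Relations}
A \emph{value PER} $\alpha$ gives a PER on values at each stage. Write $M\sim M'$ if $M$ and $M'$ evaluate to $\alpha$-related values. Call $M$ \emph{coherent} if each $M\psi_1$ has a value $V$ such that $V\psi_2\sim M\psi_1\psi_2$ for all $\psi_2$. We write
\[
M\eq M'\in\alpha
\]
if $M$ and $M'$ are coherent and $M\psi\sim M'\psi$ for all $\psi$. This is the relation called $\mathrm{Tm}(\alpha)$ in \cite{III,IV}. It is a stable PER and is monotone in $\alpha$. We abbreviate $M\eq M\in\alpha$ to $M\in\alpha$. We call $\alpha$ \emph{value-coherent} if $\alpha$-related values are always related by $\eq$.

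The three lemmas of this section are standard. They are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:basic}
Let $\alpha$ be a value PER.
\begin{enumerate}[label=(\alph*)]
\item \emph{(Expansion.)} If at every later stage $M\steps^*M''$ for some $M''\eq M'\in\alpha$, then $M\eq M'\in\alpha$.
\item If at every later stage $M$ and $M'$ are either $\alpha$-related values or related by $\eq$, then $M\eq M'\in\alpha$.
\item If $\alpha$ is value-coherent, $M\in\alpha$ and $M\evals V$, then $M\eq V\in\alpha$.
\end{enumerate}
\end{lemma}

A \emph{family} $\beta$ over $\alpha$ gives a PER on values for each stage and each $M\in\alpha$ there, depending only on $M$ up to $\eq$. Each $M\in\alpha$ thus determines a value PER $\beta[M]$ on the later stages. Write $a:\alpha\gg B\eq B'\in\beta$ if $B[M]\eq B'[M']\in\beta[M]$ for all $M\eq M'\in\alpha$ at all later stages. The value PER $\PI(\alpha,\beta)$ relates $\lambda a.B$ and $\lambda a.B'$ exactly when this holds.

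\begin{lemma}[Function rules]\label{lem:fun}
Let $a:\alpha\gg B\eq B'\in\beta$, let $N\eq N'\in\PI(\alpha,\beta)$, and let $M\eq M'\in\alpha$. Each rule below holds under the hypotheses on the terms it mentions.
\[
\begin{array}{llll}
(\lambda)&\lambda a.B\eq\lambda a.B'\in\PI(\alpha,\beta)\qquad&(\beta)&\app(\lambda a.B,M)\eq B[M]\in\beta[M]\\[2pt]
(\app)&\app(N,M)\eq\app(N',M')\in\beta[M]\qquad&(\eta)&N\eq\lambda a.\app(N,a)\in\PI(\alpha,\beta)
\end{array}
\]
\end{lemma}

\paragraph{Cubical type systems}
Consider a relation $\tau(\Psi,A,A',\varphi)$ between values $A,A'$ and PERs $\varphi$ on values, such that $\varphi$ is determined by the other arguments and each $\tau(\Psi,-,-,\varphi)$ is a PER. Terms $A,A'$ \emph{name} $\alpha$ if they are related by $\eq$ in the value PER given at $\psi:\Psi'\to\Psi$ by $\tau(\Psi',-,-,\alpha_\psi)$. We call $\tau$ a \emph{cubical type system} if any two values it relates name some $\alpha$.

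Terms $A\eq A'$ are \emph{equal pretypes} if they name a value-coherent PER. We identify a pretype with that PER when speaking of its elements. Contexts, their elements and open judgments $\Gamma\gg\cdots$ are defined as above, by quantifying over equal substitutions at all later stages. The system \emph{has function types} if equal pretypes and equal families of pretypes give equal pretypes $(a{:}A)\to B$ naming $\PI(A,B)$.

Equal pretypes $A\eq A'$ are \emph{equal Kan types} if two conditions hold at every stage.
\begin{description}
\item[Composition.] Suppose that the $\xi_i$ are valid, $M\eq M'\in A$, $N_i\eq N'_j\in A$ for fresh $y$ under $\xi_i,\xi_j$, and $N_i\ds ry\eq M\in A$ under $\xi_i$. Then $\hcom_A^{r\sq r'}(M;\xi_i\tube y.N_i)$ is equal in $A$ to the same term formed from $A',M',N_i'$. It equals $N_i\ds{r'}y$ under $\xi_i$, and $M$ if $r=r'$. We call $M$ the \emph{cap} and the $N_i$ the \emph{tubes}.
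\item[Coercion.] If the stage has the form $(\Psi',y)\to\Psi$, the dimensions $r,r'$ are in $\Psi'$, and $M\eq M'\in A\ds ry$, then $\coe_{y.A}^{r\sq r'}(M)\eq\coe_{y.A'}^{r\sq r'}(M')\in A\ds{r'}y$. This term equals $M$ if $r=r'$.
\end{description}

\begin{lemma}[Derived operations]\label{lem:derived}~
\begin{enumerate}[label=(\alph*)]
\item Let $\alpha$ be a value PER over $(\Psi,y)$. Suppose $h$ satisfies the composition condition in $\alpha\ds{r'}y$ and $c$ satisfies the coercion condition along $y.\alpha$. Let the $\xi_i$ be valid, $M\in\alpha\ds ry$, $N_i\eq N_j\in\alpha$ under $\xi_i,\xi_j$, and $N_i\ds ry\eq M$ under $\xi_i$. Then
\[
h^{r\sq r'}\bigl(c^{r\sq r'}(M);\ \xi_i\tube y.c^{y\sq r'}(N_i)\bigr)\in\alpha\ds{r'}y .
\]
This term equals $N_i\ds{r'}y$ under $\xi_i$, and $M$ if $r=r'$. Equal data give equal terms.
\item Equal Kan contexts satisfy the coercion condition for the operation $\mcoe$ that fixes the empty list and has
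\[
\mcoe^{r\sq r'}_{z.(\Gamma,a:A)}(P,M):=\bigl(\mcoe^{r\sq r'}_{z.\Gamma}(P),\ \coe^{r\sq r'}_{z.A[\mcoe^{r\sq z}_{z.\Gamma}(P)]}(M)\bigr).
\]
\end{enumerate}
\end{lemma}

The program $\com^{r\sq r'}_{y.A}(M;\xi_i\tube y.N_i)$ steps to the term in (a) formed from $\hcom$ and $\coe$. By expansion, it has the same properties when $A$ is Kan.

\section{Schema}\label{sec:schema}

Fix a Kan context $\Delta$. We present the schema of \cite[\S3]{IV}, grouping its rules so that they can be reused for algebras. \emph{Argument types} are given by
\[
b::=\X(I)\mid(a{:}A)\to b ,
\]
where $\X$ stands for the family being defined. The domains of $b$ must form a context, over which $I\in\Delta$. We allow arbitrary families of value PERs as domains. Two argument types are equal if their domains are the same PERs and their indices are equal. They are equal \emph{Kan} argument types if, in addition, their domains are given as equal Kan types.

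A \emph{constructor list} $\K$ is a finite list of distinct labels $\ell$, each with data
\[
\K[\ell]=(\Gamma;\ \gamma.I_\ell;\ \gamma.\Theta;\ \bar x.\,\xi_k\tube\gamma.\theta.m_k).
\]
Here $\gamma:\Gamma$ are the non-recursive arguments, $I_\ell$ is the index of the result, and $\Theta$ lists the argument types of the recursive arguments $\theta$. The $\bar x$ are the dimension arguments, and the $m_k$ are boundary terms, defined below. The \emph{operators} of $\K$ are, in order,
\[
\fhcom,\ \fcoe,\ \ell_1,\ \dots,\ \ell_n .
\]

\begin{definition}\label{def:carrier}
A \emph{carrier} gives a PER $N\approx N':b$ for each stage and argument type $b$. These must be stable, agree on equal argument types, and satisfy the four rules of Lemma~\ref{lem:fun} at each $(a{:}A)\to b$. The elements may be boundary terms, terms, or pairs of terms. On pairs, $\lambda$ and $\app(-,M)$ act componentwise.
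\end{definition}

\begin{definition}\label{def:input}
For each operator $o$ we define its \emph{inputs}, the relation ``$u\approx u'$ at $I$'' between inputs over a carrier, and the ordered list of \emph{faces} of an input. Related inputs have the same dimensions and constraints, and primes mark the other components of $u'$.
\begin{enumerate}
\item An $\fhcom$-input is $(J,r,r',M,\xi_i\tube y.N_i)$, with recursive arguments $M,N_i$ of type $\X(J)$. We require that the $\xi_i$ are valid, $J\eq J'\eq I\in\Delta$, $M\approx M'$, $N_i\approx N'_j$ for fresh $y$ under $\xi_i,\xi_j$, and $N_i\ds ry\approx M$ under $\xi_i$. The faces are the $\xi_i\tube N_i\ds{r'}y$, followed by $r=r'\tube M$.
\item An $\fcoe$-input is $(z.J,r,r',M)$, with recursive argument $M$ of type $\X(J\ds rz)$. We require $J\eq J'\in\Delta$ for fresh $z$, $J\ds{r'}z\eq I\in\Delta$, and $M\approx M'$. The only face is $r=r'\tube M$, or $0=0\tube M$ if $\Delta$ is empty.
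\item An $\ell$-input is $(\bar r,P,N)$, with recursive arguments $N$ of types $\Theta[P]$. We require $P\eq P'\in\Gamma$, $I_\ell[P]\eq I\in\Delta$, and $N\approx N'$. The $k$th face has constraint $\xi_k\ds{\bar r}{\bar x}$, and is $m_k\ds{\bar r}{\bar x}[P]$ instantiated with $N$ for $\theta$.
\end{enumerate}
A face is \emph{true} if its constraint is. Inputs at $I$ form a stable PER, since the carrier does.
\end{definition}

\emph{Boundary terms} are given by $m::=\theta_j\mid o(u)\mid\lambda a.m\mid\app(m,M)$, where the recursive arguments of $u$ are boundary terms. For these, instantiation in clause~3 means substitution.

\begin{definition}\label{def:schema}
The following are defined together, by induction on the length of $\K$.
\begin{enumerate}[label=\textbf{\Alph*.}]
\item The judgment $\K;\Theta\vdash m\equiv m':b$ is generated by the variable rule, symmetry, transitivity, conversion between equal argument types, the four function rules, and two rules for each operator $o$ of $\K$. These say that, for inputs $u\equiv u'$ at $I$, the term $o(u)$ is equal at $\X(I)$ to $o(u')$ and to each true face of $u$.
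\item $\K\equiv\K'$ holds if the lists have the same labels, $\bar x$ and $\xi_k$, and the following hold for each $\ell$. The $\xi_k$ mention only $\bar x$, and form a valid or empty list. The contexts $\Gamma\eq\Gamma'$ are Kan. Over $\gamma:\Gamma$, we have $I_\ell\eq I'_\ell\in\Delta$, the lists $\Theta,\Theta'$ consist of equal Kan argument types, and
\[
\K_{<\ell};\Theta\vdash m_k\equiv m'_l:\X(I_\ell)\qquad\text{for fresh $\bar x$, under $\xi_k,\xi_l$,}
\]
for all $k,l$. Here $\K_{<\ell}$ is the part of $\K$ before $\ell$.
\end{enumerate}
\end{definition}

By induction on derivations, judgment A is stable and is preserved by substitution for $\theta$ and by extension of $\K$. It follows, by induction on length, that $\K\equiv\K'$ is a stable PER and that equal lists give the same judgment A. Indeed, the second claim for $\K_{<\ell}$ gives symmetry and transitivity at $\ell$. The two face rules for $\ell$ then differ only by a substitution instance of $m_k\equiv m'_k$. From now on we assume $\K\equiv\K$.

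Constructor terms will be annotated by a constructor list, but evaluation never inspects the types in this annotation. Call $\K'$ a \emph{variant} of $\K$ if it becomes equal to $\K$ when the types in its $\Gamma$s and the domains in its $\Theta$s are overwritten by those of $\K$. Being a variant is stable. Equal lists are variants of each other and have the same variants.

\begin{remark}\label{rem:variants}
In \cite{IV}, all domains in derivations are Kan types, and annotations range over lists equal to $\K$. Our conventions admit every instance of that schema. They also make the variants of $\K$ depend only on the PERs named by the types in $\Delta$ and $\K$, so an inductive type does not acquire new elements when the type system grows. Only Proposition~\ref{prop:system} uses this. Every other proof applies unchanged with the original conventions.
\end{remark}

\section{Algebras}\label{sec:algebras}

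A \emph{structure} $\cA$ gives, for each operator $o$, an operation $\cA_o$ from untyped $o$-inputs to terms, or to pairs of terms if the recursive arguments are pairs. Each operation is an expression in the components of its input. Thus it commutes with term substitution, and $(\cA_o(u))\psi=(\cA\psi)_o(u\psi)$. A structure interprets boundary terms by
\[
\sem{\theta_j}_\cA(N):=N_j,\qquad \sem{o(u)}_\cA(N):=\cA_o(\sem u_\cA(N)),
\]
where $\sem u$ interprets each recursive argument, and by commuting with $\lambda$ and $\app$. The $k$th face of an $\ell$-input $(\bar r,P,N)$, \emph{computed from $\K$ and $\cA$}, is $\sem{m_k\ds{\bar r}{\bar x}[P]}_\cA(N)$.

\begin{definition}
An \emph{algebra} is a carrier with a nonempty set of structures at each stage, closed under dimension substitution. It is \emph{lawful at $o$} if, at every stage, for all its structures $\cA,\cA'$ and all $o$-inputs $u\approx u'$ at $I$,
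\begin{enumerate}[label=(L\arabic*)]
\item $\cA_o(u)\approx\cA'_o(u'):\X(I)$, and
\item $\cA_o(u)$ is equal at $\X(I)$ to each true face of $u$, computed from $\K$ and $\cA$.
\end{enumerate}
It is \emph{lawful} if it is lawful at every operator.
\end{definition}

We allow several structures because equal specifications give different programs for the same operation. The next lemma is our only induction on boundary derivations beyond the syntactic facts of Section~\ref{sec:schema}.

\begin{lemma}[Faces agree]\label{lem:faces}
Suppose an algebra is lawful at all operators before $o$, and let $u\approx u'$ be $o$-inputs at $I$. Then any true face of $u$ is equal at $\X(I)$ to any true face of $u'$, whichever variants of $\K$ and structures of the algebra are used to compute them.
\end{lemma}
\begin{proof}
For $\fhcom$ and $\fcoe$, this is immediate from the conditions on inputs.

Let $o=\ell$, and fix a list $\Theta_0$ of argument types. Say that $m,m'$ \emph{agree at $b$} if
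\[
\sem m_\cA(N)\approx\sem{m'}_{\cA'}(N'):b
\]
at every later stage, for all structures $\cA,\cA'$ and all $N\approx N':\Theta_0$. We check that agreement is closed under the rules for $\K_{<\ell};\Theta_0\vdash m\equiv m':b$. It is a PER, contains the variables and respects conversion. It satisfies the function rules because the carrier does. Inputs that agree are interpreted as equal inputs, so the two rules for an earlier operator follow from (L1) and (L2). For the second rule, note that interpretation takes faces to faces, since $\sem{m[n/\theta]}_\cA(N)=\sem m_\cA(\sem n_\cA(N))$.

Now let two variants have boundary terms $m'_k$ and $m''_l$, and suppose that faces $k$ and $l$ of $u=(\bar r,P,N)$ are true. Definition~\ref{def:schema} gives
\[
\K_{<\ell};\Theta[P]\vdash m'_k\ds{\bar r}{\bar x}[P]\equiv m''_l\ds{\bar r}{\bar x}[P']:\X(I).
\]
So these two terms agree, which proves the claim.
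\end{proof}

In this situation we write $\partial u$ for any true face of $u$. Then (L2) says that $\cA_o(u)\approx\partial u$ whenever $u$ has a true face. Given (L1), it is enough to check this for one structure.

\begin{definition}
A \emph{property} $\Phi$ of a carrier gives a set $\Phi(\X(I))$ of its elements at each stage and index. These sets must be stable, closed under $\approx$, and the same for equal indices. We put an element $N$ of type $(a{:}A)\to b$ in $\Phi$ if $\app(N,M)\in\Phi(b[M])$ for all $M\in A$ at all later stages.
\end{definition}

By induction on $b$, each $\Phi(b)$ is closed under $\approx$. The restriction of the carrier to $\Phi$ is again a carrier: it is closed under $\app$ by definition and under $\lambda$ by $(\beta)$, and it inherits the equations. We call its inputs \emph{inputs over $\Phi$}.

A family $\alpha$ of value PERs over $\Delta$ determines a carrier, namely $\eq$ in the value PERs
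\[
\alpha\at{\X(I)}:=\alpha[I],\qquad \alpha\at{(a{:}A)\to b}:=\PI(A,\ M\mapsto\alpha\at{b[M]}).
\]
The \emph{standard structure} $\cS^{\K}$ sends the three kinds of input to the new terms
\[
\fhcom^{r\sq r'}(M;\xi_i\tube y.N_i),\qquad \fcoe^{r\sq r'}_{z.J}(M),\qquad \intro^{\bar r}_{\K,\ell}(P;N).
\]
They share one evaluation rule: \emph{$\cS^{\K}_o(u)$ steps to the first true face of $u$, computed from $\K$ and $\cS^\K$, and is a value if there is none.} The term $\cS^\K_o(u)$ determines $o$ and $u$, apart from the index $J$ of an $\fhcom$-input.

\begin{definition}
The family $\cF_\K(\alpha)$ relates $\cS^{\K'}_o(u)$ and $\cS^{\K''}_o(u')$ at $I$ whenever $\K',\K''$ are variants of $\K$ and $u\approx u'$ are $o$-inputs at $I$ over $\alpha$ with no true face. We say that $\alpha$ \emph{supports} $\K$ if $\cF_\K(\alpha)\subseteq\alpha$.
\end{definition}

\begin{lemma}[Introduction]\label{lem:intro}
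If $\alpha$ supports $\K$, then the structures $\cS^{\K'}$, for variants $\K'$ of $\K$, make $\alpha$ a lawful algebra.
\end{lemma}
\begin{proof}
By induction on $o$, so that Lemma~\ref{lem:faces} applies. Let $u\approx u'$. If $u$ has a true face, then at every later stage $\cS^{\K'}_o(u)$ steps to a term equal to $\partial u$. Expansion gives (L2). For (L1), at each later stage either no face is true, and the two terms are values related by $\cF_\K(\alpha)\subseteq\alpha$, or both terms equal $\partial u$. Apply Lemma~\ref{lem:basic}(b).
\end{proof}

\section{Inductive types}\label{sec:inductive}

The operator $\cF_\K$ is monotone and preserves families of PERs, and such families are closed under unions of chains. Transfinite iteration from the empty family therefore reaches a least fixed point $X_\K$, which is contained in every family supporting $\K$. Equal instances have the same operator, and hence the same $X_\K$. Since $\cF_\K$ consults only later stages, the restriction of $X_\K$ along $\psi$ is $X_{\K\psi}$. By Lemma~\ref{lem:intro}, any two values related by $X_\K=\cF_\K(X_\K)$ are related by $\eq$. So $X_\K$ is value-coherent.

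Let $\ind_\Delta(\K;I)$ be a value. A type system \emph{has the inductive family} of $\Delta\eq\Delta'$ and $\K\equiv\K'$ if, at every stage and for all $I\eq I'\in\Delta$, it relates $\ind_\Delta(\K;I)$ and $\ind_{\Delta'}(\K';I')$ with the PER $X_\K[I]$ at that stage. By Lemma~\ref{lem:basic}(b), these terms are then equal pretypes naming $X_\K[I]$.

\begin{proposition}\label{prop:system}
There is a cubical type system with function types, all its inductive families, and a cumulative hierarchy of universes closed under both.
\end{proposition}
\begin{proof}
For a cubical type system $\tau$, let $\mathrm{Ind}(\tau)$ consist of the entries just described, for all instances that are equal in $\tau$. Let $\mathrm{Fun}(\tau)$ consist of the corresponding entries for function types. Both are cubical type systems. Indeed, their premises are stable PERs, the PERs they assign respect equality and substitution, and the terms they relate are values at every stage.

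Both operators are monotone. If $\tau\subseteq\tau'$, a pretype of $\tau$ names the same PER in $\tau'$, so it has the same elements and satisfies the same Kan conditions. Hence the open judgments and schema judgments of $\tau$ hold in $\tau'$. The variants of $\K$ are unchanged by Remark~\ref{rem:variants}, and so is $X_\K$.

Define $\tau_n$ for $n\le\omega$ by recursion. Let $\nu_n$ relate each universe $\mathcal U_j$ with $j<n$ to itself, with the PER of values related by $\tau_j$. Iterate
\[
\tau\mapsto\nu_n\cup\mathrm{Fun}(\tau)\cup\mathrm{Ind}(\tau)
\]
transfinitely from the empty system. The three parts have different head symbols, and cubical type systems are closed under unions of chains. So the iterates form an increasing chain of cubical type systems, which reaches a fixed point $\tau_n$. By monotonicity, $\tau_j\subseteq\tau_n$ for $j\le n$. Then $\tau_\omega$ is as required, and $\mathcal U_j$ is closed under the formation rules of $\tau_j$ by Lemma~\ref{lem:basic}(b).
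\end{proof}

As in \cite{IV}, the clauses of \cite[\S3]{III} for other type formers can be added to this union. They play no part below. From now on we work in any cubical type system with function types and the inductive families under discussion. We write $X$ for $X_\K$ and $\cS$ for $\cS^\K$.

\begin{theorem}[Canonicity]\label{thm:canonicity}
If $M\eq M'\in\ind_\Delta(\K;I)$, then $M$ and $M'$ evaluate to, and are equal to, values $\cS^{\K'}_o(u)$ and $\cS^{\K''}_o(u')$ with $u\approx u'$ at $I$. If $\Delta$ and the dimension context are empty, then $o$ is a constructor with no boundary constraints.
\end{theorem}
\begin{proof}
The first claim follows from $X=\cF_\K(X)$ and Lemma~\ref{lem:basic}(c). For the second, recall that $u$ has no true face. This excludes $\fcoe$, because $\Delta$ is empty. It also excludes $\fhcom$ and constructors with boundary, because a valid list without variables has a true member.
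\end{proof}

\begin{lemma}[Induction]\label{lem:induction}
Let $\Phi$ be a property of $X$ such that $\cS_o(u)\in\Phi$ for every operator $o$ and every $o$-input $u$ over $\Phi$. Then $\Phi$ contains every element at every argument type.
\end{lemma}
\begin{proof}
Let $\sigma$ be the restriction of $X$ to values in $\Phi$. Any $M\in\sigma[I]$ equals its value by Lemma~\ref{lem:basic}(c), so it lies in $\Phi$. By $(\app)$, the same holds for elements of each $\sigma\at b$. An input $u$ over $\sigma$ is therefore an input over $\Phi$, and $\cS^{\K'}_o(u)\eq\cS_o(u)\in\Phi$. Thus $\sigma$ supports $\K$, and so $\sigma=X$.
\end{proof}

\section{Typing rules}\label{sec:rules}

\subsection{Introduction and composition}\label{sec:composition}

Item 2 of Theorem~\ref{thm:main} is Lemma~\ref{lem:intro} for $X$. Let $\hcom$ at an inductive type step to $\fhcom$ with the same arguments. The composition condition then follows by expansion from lawfulness at $\fhcom$.

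For a line $y.J$ in $\Delta$, lawfulness at $\fcoe$ says that $\fcoe_{y.J}$ satisfies the coercion condition along $y.X[J]$. So Lemma~\ref{lem:derived}(a) applies to
\[
\fcom^{r\sq r'}_{y.J}(M;\xi_i\tube y.N_i):=\fhcom^{r\sq r'}\bigl(\fcoe^{r\sq r'}_{y.J}(M);\ \xi_i\tube y.\fcoe^{y\sq r'}_{y.J}(N_i)\bigr).
\]
If there are no tubes, we let this notation mean $\fcoe^{r\sq r'}_{y.J}(M)$. The conclusions of that lemma still hold.

\subsection{Recursion}

Let $D$ be a family of value PERs $D[I,M]$, indexed by $I\in\Delta$ and $M\in X[I]$. We do not assume that it is Kan. For $N\in X\at b$, put
\[
D\at{\X(I);N}:=D[I,N],\qquad D\at{(a{:}A)\to b;N}:=\PI(A,\ M\mapsto D\at{b[M];\app(N,M)}).
\]
This depends only on $b$ and $N$ up to equality. Define $\Sigma_D$ by
\[
(N,Q)\approx(N',Q'):b\quad\iff\quad N\eq N'\in X\at b\ \text{ and }\ Q\eq Q'\in D\at{b;N}.
\]
It is a carrier by Lemma~\ref{lem:fun} in each component, where $(\beta)$ in the first component identifies the types of the second. An input over $\Sigma_D$ can be written $(u,v)$, where $u$ and $v$ differ only in their recursive arguments. A \emph{dependent algebra} on $D$ is an algebra with carrier $\Sigma_D$ whose structures have the form
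\[
(\cS,\cE)_o(u,v)=(\cS_o(u),\ \cE_o(u,v)).
\]

An open term $e(\delta;h)$ acts on arguments of any type by
\[
e_{\X(J)}(N):=e(J;N),\qquad e_{(a:A)\to b}(N):=\lambda a.e_b(\app(N,a)).
\]
Let $e(u)$ be the result of replacing each recursive argument $N:b$ of $u$ by $e_b(N)$.

\begin{definition}\label{def:recursor}
We call $e$ a \emph{recursor} for $\cE$ if, at every stage,
\[
e(J;M)\steps e(J;M')\ \text{ when }M\steps M',\qquad
e(J;\cS^{\K'}_o(u))\steps\cE_o(u,e(u))\ \text{ when $\cS^{\K'}_o(u)$ is a value.}
\]
In the second rule, argument types are read from $\K'$, and the index of an $\fhcom$-input is taken to be $J$.
\end{definition}

\begin{theorem}[Recursion]\label{thm:recursion}
Let $(\cS,\cE)$ and $(\cS,\cE')$ be structures of a lawful dependent algebra on $D$, with recursors $e$ and $e'$. Then
\begin{enumerate}[label=(\alph*)]
\item $e(I;M)\eq e'(I';M')\in D[I,M]$ whenever $I\eq I'\in\Delta$ and $M\eq M'\in X[I]$;
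\item $e(I;\cS_o(u))\eq\cE_o(u,e(u))\in D[I,\cS_o(u)]$ for every $o$-input $u$ at $I$ over $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f$ range over $e,e'$. Define a property $G$ of $\Sigma_D$, the \emph{graph}, by putting $(M,Q)$ in $G(\X(I))$ if
\[
f(J;M')\eq Q\in D[I,M]\quad\text{for both $f$, and all $J\eq I$ and $M'\eq M$ at all later stages.}
\]
Induction on $b$, using $(\lambda)$ and $(\eta)$, extends this to all argument types:
\begin{equation}\label{eq:graph}
\text{if $(N,Q)\in G(b)$, $N'\eq N$ and $b'$ equals $b$, then $f_{b'}(N')\eq Q\in D\at{b;N}$.}
\end{equation}

\emph{The graph is a subalgebra.} We show by induction on $o$ that the restriction of the algebra to $G$ is lawful at $o$. The laws hold in $\Sigma_D$, and $G$ is closed under equality. So it suffices to show that $(\cS_o(u),\cE_o(u,v))\in G$ for each input $(u,v)$ at $I$ over $G$. Given $J\eq I$ and $M'\eq\cS_o(u)$, we prove $f(J;M')\eq\cE_o(u,v)$ by expansion. At a later stage there are two cases.
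\begin{itemize}
\item Some face is true. Lemma~\ref{lem:faces}, applied to the restricted algebra, gives $\partial(u,v)\in G$. By (L2) in $\Sigma_D$, the pair $(\cS_o(u),\cE_o(u,v))$ is then in $G$ at this stage. So the equation already holds here.
\item No face is true. Then $\cS_o(u)$ is a value. Since $X=\cF_\K(X)$, we have $M'\evals\cS^{\K'}_o(u')$ with $u\approx u'$. Hence $f(J;M')$ reduces to $\cE_o(u',f(u'))$ or $\cE'_o(u',f(u'))$. By \eqref{eq:graph}, $(u,v)\approx(u',f(u'))$ over $\Sigma_D$. So the reduct equals $\cE_o(u,v)$ by (L1).
\end{itemize}

\emph{The graph is total.} Let $\Phi$ be the property of $X$ consisting of those $M$ with $(M,Q)\in G$ for some $Q$. We claim that $N\in\Phi(b)$ implies $(N,e_b(N))\in G(b)$. At $\X(I)$ this follows from the definition of $G$. At a function type, the induction hypothesis, \eqref{eq:graph} and $(\lambda)$ give $(\lambda a.\app(N,a),e_b(N))\in G(b)$, and we conclude by $(\eta)$.

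Now let $u$ be an input over $\Phi$. By the claim, the recursive arguments of $(u,e(u))$ lie in $G$. By \eqref{eq:graph}, the equations between the arguments of $u$ also hold between those of $(u,e(u))$. Thus $(u,e(u))$ is an input over $G$, and
\begin{equation}\label{eq:beta}
(\cS_o(u),\ \cE_o(u,e(u)))\in G .
\end{equation}
In particular $\cS_o(u)\in\Phi$. By Lemma~\ref{lem:induction}, $\Phi$ contains every element. This gives (a), and \eqref{eq:beta} gives (b).
\end{proof}

\subsection{Coercion}\label{sec:coercion}

Let $\Delta\eq\Delta'$ and $\K\equiv\K'$ be given over $(\Psi,z)$, and fix a target dimension $t$ in $\Psi$. A stage of $(\Psi,z)$ consists of a stage of $\Psi$, which we leave implicit, and a dimension $s$ to substitute for $z$. We speak of being \emph{at $s$}, and write a subscript $s$ for this substitution. A prime on a construction means that it is formed from $\Delta',\K'$.

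Define a family $Y$ over $\Delta$ by
\[
Y_s[J]:=X_{\K_t}[\kappa^s(J)],\qquad\text{where }\kappa^s(J):=\mcoe^{s\sq t}_{z.\Delta}(J).
\]
Since $\kappa^t(J)\eq J$, we have $Y_t=X_{\K_t}$. We shall make $Y$ a lawful algebra for $\K$.

Every $Y_s$ is a reindexing of the same inductive family, so formal coercion is enough to move between them. For a Kan argument type $b$ at a fresh $y$, define
\begin{align*}
\mv^{s\sq q}_{y.\X(J)}(N)&:=\fcoe^{s\sq q}_{y.\kappa^y(J)}(N),\\
\mv^{s\sq q}_{y.(a:A)\to b}(N)&:=\lambda a.\mv^{s\sq q}_{y.b[\coe^{q\sq y}_{y.A}(a)]}\bigl(\app(N,\coe^{q\sq s}_{y.A}(a))\bigr).
\end{align*}

\begin{lemma}\label{lem:move}
The operation $\mv^{s\sq q}_{y.b}$ takes $Y_s\at{b\ds sy}$ to $Y_q\at{b\ds qy}$. It respects equality of $\Delta$, $b$ and $N$, and its result equals $N$ if $s=q$.
\end{lemma}
\begin{proof}
By induction on the number of arrows. The base case is lawfulness of $X_{\K_t}$ at $\fcoe$. For $(a{:}A)\to b$, take $M\in A\ds qy$ at a later stage. Then $M^y:=\coe^{q\sq y}_{y.A}(M)$ is a line in $A$ with $M^q\eq M$, and equal data give equal lines. Apply the induction hypothesis to $b[M^y]$ and $\app(N,M^s)$, and then apply $(\lambda)$. If $s=q$, the result equals $\lambda a.\app(N,a)\eq N$.
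\end{proof}

An $\ell$-input $u=(\bar r,P,N)$ over $Y$ at $s$ now extends to a line of inputs. For any dimension $q$, put
\[
P^q:=\mcoe^{s\sq q}_{z.\Gamma}(P),\qquad
u^q:=\bigl(\bar r,\ P^q,\ \mv^{s\sq q}_{y.\Theta_y[P^y]}(N)\bigr),\qquad
I^q:=(I_\ell)_q[P^q],
\]
where $\mv$ acts on each entry of the list. By Lemmas~\ref{lem:derived}(b) and~\ref{lem:move}, $u^q$ is an input over $Y_q$ at index $I^q$, equal data give equal $u^q$, and $u^s\approx u$.

\begin{definition}\label{def:transported}
Define structures $\cC^s$, for all $s$ together, by recursion on the operator:
\begin{align*}
\cC^s_{\fhcom}(u)&:=\cS_{\fhcom}(u),\\
\cC^s_{\fcoe}(y.J,q,q',M)&:=\fcoe^{q\sq q'}_{y.\kappa^s(J)}(M),\\
\cC^s_\ell(u)&:=\fcom^{t\sq s}_{y.\kappa^y(I^y)}\bigl(\cS^{\K_t}_\ell(u^t);\ \xi_k\ds{\bar r}{\bar x}\tube y.B_k\bigr),
\end{align*}
where $B_k$ is the $k$th face of $u^y$, computed from $\K_y$ and $\cC^y$.
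\end{definition}

The recursion is well founded because the boundary terms of $\ell$ mention only earlier operators. No coercion at the inductive type occurs in this definition.

\begin{proposition}\label{prop:transported}
The structures $\cC^s$ and $\cC'^s$, together with $\cS^{\K_t}$ at those stages where $s=t$, make $Y$ a lawful algebra.
\end{proposition}
\begin{proof}
By induction on the operator. Applying $\kappa^s$ to indices turns an $\fhcom$- or $\fcoe$-input over $Y_s$ into one over $X_{\K_t}$ with the same faces. If $s=t$, the new input equals the old one. So these two cases follow from Lemma~\ref{lem:intro}.

Let $u\approx u'$ be $\ell$-inputs over $Y_s$ at $I$. Consider $\cC^s_\ell(u)$ together with either $\cC^s_\ell(u')$ or $\cC'^s_\ell(u')$. We check the hypotheses of Lemma~\ref{lem:derived}(a) along the line $Y_y[I^y]=X_{\K_t}[\kappa^y(I^y)]$.
\begin{itemize}
\item The caps are equal in $Y_t[I^t]=X_{\K_t}[I^t]$, by Lemma~\ref{lem:intro}.
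\item The tubes are faces of equal inputs at $y$. By Lemma~\ref{lem:faces}, any two are equal in $Y_y[I^y]$ under their constraints.
\item Under the $k$th constraint, the cap equals the $k$th face of $u^t$ computed with $\cS^{\K_t}$, by Lemma~\ref{lem:intro}. The term $B_k\ds ty$ is the same face computed with $\cC^t$. Both structures belong to the algebra at $t$, so Lemma~\ref{lem:faces} equates them.
\end{itemize}
Hence the two composites are equal in $Y_s[I^s]=Y_s[I]$. This is (L1) for $\cC$ and $\cC'$. If $s=t$, they equal the cap, and hence $\cS^{\K_t}_\ell(u)$, which gives the remaining cases of (L1). If the $k$th face is true, they equal $B_k\ds sy$. This is a true face of $u^s\approx u$, so (L2) holds.
\end{proof}

Let $\tcoe^{r\sq t}_{z.(\Delta,\K)}(M)$ evaluate $M$ and then, on a value with any annotation $\K''$, take the step
\[
\tcoe(\cS^{\K''}_o(u))\steps\cC^r_o(\tcoe(u)).
\]
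This is a recursor for $\cE_o(u,v):=\cC^r_o(v)$. It needs no index argument, since $\cC^r_{\fhcom}$ ignores the index.

\begin{theorem}\label{thm:tcoe}
If $M\eq M'\in X_{\K_r}[J]$, then
\[
\tcoe^{r\sq t}_{z.(\Delta,\K)}(M)\eq\tcoe^{r\sq t}_{z.(\Delta',\K')}(M')\in X_{\K_t}[\kappa^r(J)].
\]
This term equals $M$ if $r=t$.
\end{theorem}
\begin{proof}
Take $D[J,M]:=Y_r[J]$. Then $\Sigma_D$ is the product of the carriers $X_{\K_r}$ and $Y_r$. The product structures $(\cS^{\K_r},\cC^r)$ and $(\cS^{\K_r},\cC'^r)$ interpret boundary terms componentwise. So they are lawful by Lemma~\ref{lem:intro} and Proposition~\ref{prop:transported}, and Theorem~\ref{thm:recursion}(a) gives the first claim.

Let $r=t$, and let $\Phi$ consist of the $M$ with $\tcoe(M)\eq M$. This is a property by the first claim. By $(\lambda)$ and $(\eta)$, we have $\tcoe_b(N)\eq N$ for $N\in\Phi(b)$. Hence $\tcoe(u)\approx u$ for each input $u$ over $\Phi$. Theorem~\ref{thm:recursion}(b) and Proposition~\ref{prop:transported} now give
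\[
\tcoe(\cS^{\K_t}_o(u))\eq\cC^t_o(\tcoe(u))\eq\cS^{\K_t}_o(u).
\]
Apply Lemma~\ref{lem:induction}.
\end{proof}

As in \cite{IV}, full coercion finishes by adjusting the index:
\[
\coe^{r\sq t}_{z.\ind_\Delta(\K;I)}(M)\steps\fcoe^{r\sq t}_{z.\kappa^z(I)}\bigl(\tcoe^{r\sq t}_{z.(\Delta,\K)}(M)\bigr).
\]

\begin{corollary}\label{cor:kan}
Equal instances of the schema, at equal indices, are equal Kan types.
\end{corollary}
\begin{proof}
Composition was treated in Section~\ref{sec:composition}. The schema judgments are stable, so each stage $(\Psi',z)\to\Psi$ gives data of the kind fixed above. By Theorem~\ref{thm:tcoe} and lawfulness at $\fcoe$, the reducts of the two coercions are equal in $X_{\K_t}[\kappa^t(I_t)]=X_{\K_t}[I_t]$, and they equal $M$ if $r=t$. Conclude by expansion.
\end{proof}

\subsection{Elimination}\label{sec:elimination}

Let $D\eq D'$ be Kan types over $\delta:\Delta,\ h:\ind_\Delta(\K;\delta)$. An \emph{elimination list} $R$ gives a case $\bar x.\gamma.\eta.\rho.R_\ell$ for each constructor. Together, $D$ and $R$ determine operations $\cE$. Write the components of $u$ as in Definition~\ref{def:input}, and write $Q,Q_i$ for the corresponding recursive arguments of $v$. Then
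\begin{align*}
\cE_{\fhcom}(u,v)&:=\com^{r\sq r'}_{y.D[J,F^y]}(Q;\xi_i\tube y.Q_i),&&\text{where }F^y:=\fhcom^{r\sq y}(M;\xi_i\tube y.N_i),\\
\cE_{\fcoe}(u,v)&:=\coe^{r\sq r'}_{z.D[J,H^z]}(Q),&&\text{where }H^z:=\fcoe^{r\sq z}_{z.J}(M),\\
\cE_\ell(u,v)&:=R_\ell\ds{\bar r}{\bar x}[P/\gamma,N/\eta,Q/\rho],
\end{align*}
except that $\cE_{\fcoe}(u,v):=Q$ if $\Delta$ is empty. Let $\elim_{D;J}(M;R)$ evaluate as a recursor for $\cE$.

Lists $R,R'$ are \emph{equal} if the following hold for each $\ell$, for fresh $\bar x$, in the context $\gamma:\Gamma,\ \eta:X\at\Theta,\ \rho:D\at{\Theta;\eta}$.
\begin{enumerate}[label=(E\arabic*)]
\item $R_\ell\eq R'_\ell\in D[I_\ell,\intro^{\bar x}_{\K,\ell}(\gamma;\eta)]$.
\item Under each $\xi_k$, the term $R_\ell$ is equal in this type to the second component of $\sem{m_k}_{(\cS,\cE)}(\eta,\rho)$.
\end{enumerate}
The PERs in this context are named by the evident iterated function types. The second component in (E2) is the dependent boundary interpretation of \cite[\S6.4]{IV}, so these are the conditions imposed there.

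\begin{remark}\label{rem:empty}
The exception for empty $\Delta$ is not made in \cite{IV}, but it is needed. In that case the schema equates $\fcoe(m)$ with $m$, whereas coercion along a constant line need not be the identity. The exception affects only boundaries that use this redundant $\fcoe$.
\end{remark}

\begin{theorem}\label{thm:elim}
If $R,R'$ are equal, $I\eq I'\in\Delta$ and $M\eq M'\in\ind_\Delta(\K;I)$, then
\[
\elim_{D;I}(M;R)\eq\elim_{D';I'}(M';R')\in D[I,M].
\]
Writing $e(\delta;h):=\elim_{D;\delta}(h;R)$, we have $e(I;\cS_o(u))\eq\cE_o(u,e(u))\in D[I,\cS_o(u)]$ for every operator $o$ and every $o$-input $u$ at $I$.
\end{theorem}
\begin{proof}
Let $\cE'$ be formed from $D',R'$. By Theorem~\ref{thm:recursion}, it suffices to show that $(\cS,\cE)$ and $(\cS,\cE')$ make $\Sigma_D$ lawful. Lemma~\ref{lem:intro} handles the first components. For the second, we go by induction on the operator.

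For $\fhcom$, the line $F^y$ lies in $X[J]$, equals $M$ at $y=r$, and equals $N_i$ under $\xi_i$. So $Q$ and the $Q_i$ are a cap and tubes along the Kan line $D[J,F^y]$, and both laws follow from Lemma~\ref{lem:derived}(a). For $\fcoe$, the line $H^z$ lies in $X[J]$ and equals $M$ at $z=r$. The laws are then the coercion condition for $D[J,H^z]$, or are trivial if $\Delta$ is empty. For a constructor, (E1) gives (L1). Condition (E2) gives (L2) for one structure, which suffices by Lemma~\ref{lem:faces}.
\end{proof}

Proposition~\ref{prop:system}, Corollary~\ref{cor:kan}, Lemma~\ref{lem:intro}, and Theorems~\ref{thm:elim} and~\ref{thm:canonicity} together prove Theorem~\ref{thm:main}.

\section{Examples}\label{sec:examples}

We unfold Definition~\ref{def:transported} in three cases, up to exact equality. Throughout, $\tcoe$ goes from $r$ to $t$, and $P^y$ is the coercion of $P$ from $r$ to $y$.

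\subsection{Truncation}

The $(-1)$-truncation has a constructor $\mathsf{path}^x(N_0,N_1)$ with faces $N_0$ and $N_1$. There are no indices, so $\mv$ is the identity. With $Q_i:=\tcoe(N_i)$, we get
\[
\tcoe(\mathsf{path}^x(N_0,N_1))\eq\fhcom^{t\sq r}\bigl(\mathsf{path}^x(Q_0,Q_1);\ x=0\tube y.Q_0,\ x=1\tube y.Q_1\bigr).
\]
The only recursive calls are on $N_0$ and $N_1$. In \cite{IV}, the tubes are instead $y.\tcoe^{y\sq t}(\coe^{r\sq y}(N_i))$.

\subsection{Pushouts}

For maps $F:C\to A$ and $G:C\to B$, the constructor $\mathsf{glue}^x(P)$ has faces $\mathsf{left}(\app(F,P))$ and $\mathsf{right}(\app(G,P))$. We have $\cC^y_{\mathsf{left}}(M)\eq\mathsf{left}(\coe^{y\sq t}_{z.A}(M))$, and similarly for $\mathsf{right}$. This recovers the usual formula:
\[
\tcoe(\mathsf{glue}^x(P))\eq\fhcom^{t\sq r}\left(\mathsf{glue}^x(P^t);\
\begin{array}{l}
x=0\tube y.\mathsf{left}(\coe^{y\sq t}_{z.A}(\app(F_y,P^y))),\\
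x=1\tube y.\mathsf{right}(\coe^{y\sq t}_{z.B}(\app(G_y,P^y)))
\end{array}\right).
\]

\subsection{Identity types}

Here $\Delta=(A,A)$, and $\mathsf{refl}(P)$ has index $(P,P)$ and no faces. Only the index needs correction. With $Q^y:=\coe^{y\sq t}_{z.A}(P^y)$, we get
\[
\tcoe(\mathsf{refl}(P))\eq\fcoe^{t\sq r}_{y.(Q^y,Q^y)}(\mathsf{refl}(P^t)).
\]
Theorem~\ref{thm:elim} gives Martin-L\"of's eliminator, with its exact computation rule on $\mathsf{refl}$.

\section{Related Work}\label{sec:related}

The theorem, the schema and the inductive relation are due to Cavallo and Harper \cite{IV}. So are the use of formal coercions for indices, the factorization of coercion through $\tcoe$, and the use of one $\fcom$ to correct both index and boundary. Definition~\ref{def:transported} keeps the shape of their formula, but applies it inside the fixed target type and changes its tubes. Later accounts appear in \cite{popl,thesis}. To our knowledge, they keep the nested recursive call. The semantic framework and the fixed-point construction of type systems come from Angiuli, Hou and Harper \cite{III}. The elementary lemmas of Section~\ref{sec:chtt} appear in \cite{III,IV}, and the second clause of $\mv$ is the usual coercion in a function type.

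The closest precedent for our treatment of coercion is in Coquand, Huber and M\"ortberg \cite[\S\S2.2--2.3]{chm}. Working in De~Morgan cubical sets, they obtain transport for suspensions and pushouts by giving the target an algebra structure for the source and appealing to initiality. They note that the argument for suspensions also covers propositional truncation. They build these structures example by example, and leave a general schema to future work. Our contribution is the uniform construction of Definition~\ref{def:transported}, which covers indices, recursive function arguments and arbitrary boundary terms, together with a recursion theorem that makes the argument work for untyped programs.

Swan's $\mathsf W$-types with reductions \cite{swan} give a uniform treatment of operations that reduce to one of their arguments under a condition. Our operators with faces are in the same spirit. Lemma~\ref{lem:faces} is a form of the fundamental lemma of logical relations. Arguing through the graph of a recursive function is classical, as is reducing dependent elimination to an algebra on a total space (compare \cite[\S2.1]{chm}).

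Kristensen, M{\o}gelberg and Vezzosi \cite{kmv} interpret a schema of higher inductive types in a presheaf model, with transport defined by recursion on elements. Coquand, Huber and Sattler \cite[\S5.2]{chs} obtain indexed higher inductive sets from uniformly indexed ones and identity sets. That translation adds arguments to the constructors, so it does not directly give the canonical values of Theorem~\ref{thm:canonicity}.

\appendix
\part*{Appendix}

\section{Lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) The hypothesis shows that $M'$ is coherent and that $M\psi\sim M'\psi$ for all $\psi$. Given $\psi_1$, choose $M''$ with $M\psi_1\steps^*M''\eq M'\psi_1$, and let $V$ be its value. Then $V\psi_2\sim M''\psi_2\sim M'\psi_1\psi_2\sim M\psi_1\psi_2$. So $M$ is coherent.

(b) In either case $M\psi\sim M'\psi$. Given $\psi_1$, the term $M\psi_1$ is coherent or is itself a value $V$. In the second case $V\psi_2$ is the term $M\psi_1\psi_2$, which is $\sim$-related to itself. So $M$ is coherent, and likewise $M'$.

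(c) The value $V$ is related to itself, so it is coherent by value-coherence. Coherence of $M$ gives $V\psi\sim M\psi$ for all $\psi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fun}]
Rule $(\lambda)$ follows from Lemma~\ref{lem:basic}(b), and $(\beta)$ follows by expansion.

Suppose $N\in\PI(\alpha,\beta)$ and $N\evals\lambda a.C$. By coherence, each $N\psi$ evaluates to some $\lambda a.C_\psi$ related to $\lambda a.C\psi$. For $M\in\alpha$ at that stage, $\app(N\psi,M)\steps^*C_\psi[M]\eq C\psi[M]$. By expansion,
\[
\app(N,M)\eq C[M]\in\beta[M]\quad\text{for all $M\in\alpha$ at all later stages.}
\]
Since $N$ and $N'$ have related values, this gives $(\app)$. Applied at each stage, it also gives $N\sim\lambda a.\app(N,a)$ there. The right side is coherent by $(\app)$ and $(\lambda)$, so $(\eta)$ holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:derived}]
(a) Since $c$ respects equality, the coerced cap and tubes satisfy the hypotheses of composition in $\alpha\ds{r'}y$, and equal data give equal composites. Under $\xi_i$, the composite equals $c^{r'\sq r'}(N_i\ds{r'}y)\eq N_i\ds{r'}y$. If $r=r'$, it equals $c^{r\sq r}(M)\eq M$.

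(b) By induction on the context. The list $\mcoe^{r\sq z}_{z.\Gamma}(P)$ is a line in $\Gamma$ that respects equality and equals $P$ at $z=r$. Substituting it in $A$ gives a line of Kan types whose fiber at $r$ contains $M$. Apply the coercion condition for this line.
\end{proof}

\section{Operational semantics}

We collect the rules added to the language. The term $\ind_\Delta(\K;I)$ is a value. The term $\cS^\K_o(u)$ steps to its first true face, and is a value if it has none. The operators $\tcoe$ and $\elim$ first evaluate their main argument. Finally, for a value $V=\cS^{\K'}_o(u)$,
\begin{align*}
\hcom^{r\sq r'}_{\ind_\Delta(\K;I)}(M;\xi_i\tube y.N_i)&\steps\fhcom^{r\sq r'}(M;\xi_i\tube y.N_i),\\
\coe^{r\sq t}_{z.\ind_\Delta(\K;I)}(M)&\steps\fcoe^{r\sq t}_{z.\mcoe^{z\sq t}_{z.\Delta}(I)}\bigl(\tcoe^{r\sq t}_{z.(\Delta,\K)}(M)\bigr),\\
\tcoe^{r\sq t}_{z.(\Delta,\K)}(V)&\steps\cC^r_o\bigl(\tcoe^{r\sq t}_{z.(\Delta,\K)}(u)\bigr),\\
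\elim_{D;J}(V;R)&\steps\cE_o(u,e(u)),\quad\text{where }e(\delta;h):=\elim_{D;\delta}(h;R).
\end{align*}
The conventions of Definition~\ref{def:recursor} apply to $u$. The expressions $\cC^r_o$ and $\cE_o$ abbreviate the finite terms of Sections~\ref{sec:coercion} and~\ref{sec:elimination}. If an ill-formed annotation leaves a reduct undefined, the term is stuck. At most one rule applies to any term, and no rule introduces a free dimension variable.

\end{document}
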